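\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\Cref}{\mathsf{C}^{\mathrm{ref}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nS}{\nabla^{\mathrm{s}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Numerical analysis of the Moulinec--Suquet scheme\\ at high and infinite contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

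\begin{document}
\maketitle

\begin{abstract}
The Moulinec--Suquet scheme, the original FFT-based method of computational homogenization, converges as the resolution $N$ grows whenever the phase contrast is finite. We prove that it does not converge to the correct effective stiffness if the material contains pores or rigid particles. This holds for every load and every non-cylindrical two-phase Lipschitz microstructure with connected matrix. For certain thin trusses the computed stiffness even tends to zero. If the contrast $1/\eta$ tends to infinity with $N$, the scheme converges if and only if $\log(1/\eta)=o(N)$. For smooth curved interfaces and large contrast, the error has a definite sign and the exact order $\min\{1,N^{-1}\log(1/\eta)\}$. For such pores we deduce that $k\ge N$ steps of the basic iteration leave an error of exact order $\min\{1,N^{-1}\log k\}$. The main tool is a Holmgren-type estimate on the grid, which shows that the discretization enlarges the inclusions.
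\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

Computational homogenization replaces a heterogeneous elastic body by a homogeneous one with the same macroscopic response. For microstructures given as voxel images, the standard tools descend from the FFT-based scheme of Moulinec and Suquet \cite{MS98}; see the review \cite{S21}. This paper determines how the error of that scheme depends on the contrast between the phases, up to and including pores and rigid inclusions.

Let $Y=(0,1)^3$, regarded as a torus. Functions and sets on $Y$ are extended periodically to $\R^3$ when needed. We write $\Sym$ for the symmetric $3\times3$ matrices, $\av{\cdot}$ for the mean over $Y$, $\|\cdot\|$ for the norm of $L^2(Y)$, $H^k_\#$ for periodic Sobolev spaces and $\nS$ for the symmetrized gradient. Inequalities between fourth-order tensors are meant in the sense of quadratic forms on $\Sym$. A stiffness field $\tC$ has the effective tensor
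\[
E:\tC^{\mathrm{eff}}:E=\inf_{u\in H^1_\#(Y;\R^3)}\av{(E+\nS u):\tC:(E+\nS u)},\qquad E\in\Sym .
\]

To discretize, divide $Y$ into $N^3$ equal voxels with centers $x_I=N^{-1}(I+(\frac12,\frac12,\frac12))$. A \emph{grid field} is an $N$-periodic map $I\mapsto f[I]$ on $\Z^3$, which we identify with a voxelwise constant function. Its discrete Fourier coefficients are given by $f[I]=\sum_{\xi\in\F_N}\widehat f[\xi]e^{2\pi i\xi\cdot x_I}$, where
\[
\F_N=\Z^3\cap[-N/2,N/2)^3,\qquad \F_{N-}=\Z^3\cap(-N/2,N/2)^3 .
\]
Let $\mathcal E_N$ be the space of real $\Sym$-valued grid fields $e$ of mean zero with $\widehat e[\xi]\in\xi\otimes^{\mathrm s}\mathbb C^3$ for $\xi\in\F_{N-}$. For even $N$, implementations differ in their treatment of the Nyquist frequencies $\F_N\setminus\F_{N-}$. To cover them all, we require the Nyquist part of $e$ to lie in an arbitrary prescribed subspace. Given a constant reference tensor $\Cref>0$, the discrete Green operator $\Gamma_N$ maps a grid field $\tau$ to the element of $\mathcal E_N$ that satisfies $\av{e:\Cref:\Gamma_N\tau}=\av{e:\tau}$ for all $e\in\mathcal E_N$. With $\tC_N$ the voxel image of $\tC$, the scheme is Algorithm~\ref{alg}.

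\begin{algorithm}
\caption{The Moulinec--Suquet scheme}\label{alg}
\begin{algorithmic}[1]
\STATE{$\varepsilon^0=E$}
\FOR{$k=0,1,2,\dots$}
\STATE{Record the mean stress $\av{\tC_N:\varepsilon^k}$}
\STATE{$\varepsilon^{k+1}=E-\Gamma_N\big((\tC_N-\Cref):\varepsilon^k\big)=\varepsilon^k-\Gamma_N(\tC_N:\varepsilon^k)$, evaluated by FFT}
\ENDFOR
\end{algorithmic}
\end{algorithm}

The fixed points are the minimizers in
\[
E:\tC_N^{\mathrm{eff}}:E=\min_{e\in\mathcal E_N}\av{(E+e):\tC_N:(E+e)},
\]
and their mean stress is $\tC_N^{\mathrm{eff}}:E$; see \cite{VZM14,YC}. The tensor $\tC^{\mathrm{eff}}_N$ depends neither on $\Cref$ nor on the solver used to compute it.

At fixed finite contrast the scheme is well understood. Convergence as $N\to\infty$ was proved by Vond\v{r}ejc, Zeman and Marek \cite{VZM14} for smooth coefficients, and by Schneider \cite{S15} and Ye and Chung \cite{YC} for discontinuous ones. For smooth interfaces, Schneider \cite{S23} obtained the rates $N^{-1}$ for effective stresses and $N^{-1/2}$ for local fields, which experiments show to be sharp. These results require every phase to have positive and finite stiffness.

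At infinite contrast the scheme has long been seen to misbehave, and this was a main reason for introducing finite difference variants \cite{W15,SOK16}. Schneider, Ospald and Kabel \cite{SOK16} exhibited a porous structure on which it fails numerically. Moulinec, Suquet and Milton \cite{MSM18} observed that the iterates lose accuracy after relatively few steps, and traced this to the discretization. Schneider \cite{S20} proved that the \emph{undiscretized} iteration converges linearly for regular pores. Ye and Chung \cite{YC} pointed out that their coercivity argument breaks down in the presence of pores. As far as we know, it has not been decided whether the discrete problem is merely ill-conditioned or has the wrong solution. We show that it has the wrong solution, in the following setting.

\paragraph{Assumption A} The torus consists of two nonempty open Lipschitz sets, the matrix $D_0$ and the inclusions $D_1$, and their common boundary $\Sigma$. The periodic extension of $D_0$ is connected. The set $D_1$ is not a cylinder, that is, not invariant under all translations along a line.

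\paragraph{Assumption B} There are constant symmetric positive definite tensors $\Lambda_0,\Lambda_1$, possibly anisotropic, and a parameter $\eta\in(0,1]$ such that $\tC=\Lambda_0$ in $D_0$. In $D_1$, either $\tC=\eta\Lambda_1$ (the \emph{soft case}) or $\tC=\eta^{-1}\Lambda_1$ (the \emph{stiff case}). In the stiff case the periodic extension of $D_1$ has bounded components.

\paragraph{Assumption C} A voxel contained in $D_l$ is assigned to phase $l$. Any other voxel may be assigned to either phase.

\medskip\noindent
The next assumption is used only for rates. It holds, for example, for balls, ellipsoids and tori.

\paragraph{Assumption D} The surface $\Sigma$ is $C^\infty$, and its Gaussian curvature is nonzero on a dense subset.

\medskip
Throughout, $|E|=1$. In the soft case $E$ is the mean strain, and we put
\[
W^\eta=E:\tC^{\mathrm{eff}}:E,\qquad W^\eta_N=E:\tC_N^{\mathrm{eff}}:E,
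\]
and denote the exact and discrete stress fields by $f^\eta$ and $f_N^\eta$. In the stiff case $E$ is the mean stress, $W^\eta$ and $W_N^\eta$ are formed with the inverse effective tensors, and $f^\eta,f^\eta_N$ are the strain fields. The superscript $0$ denotes the limit $\eta\downarrow0$, which describes pores or rigid inclusions. We set $\log(1/0)=\infty$. The letters $c$ and $C$ stand for positive constants independent of $N$, $\eta$ and $E$.

The results, and the sections in which they are proved, are the following.
\begin{enumerate}
\item Section~\ref{sec:grid} proves the key estimate (Lemma~\ref{lem:key}). If a discretely equilibrated or compatible field is exponentially small in a ball, then some components of its local averages are exponentially small in a neighborhood of the boundary of that ball.
\item Section~\ref{sec:non} shows that $\limsup_N W_N^0<W^0$ for every $E$. More precisely, for $\eta_N\to0$,
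\[
W_N^{\eta_N}\to W^0\quad\Longleftrightarrow\quad \log(1/\eta_N)=o(N)
\]
(Theorem~\ref{thm:threshold}). For a class of thin trusses, $\tC_N^{\mathrm{eff}}\to0$ (Theorem~\ref{thm:truss}).
\item Section~\ref{sec:rates} proves, under Assumption D, the two-sided law
\[
W^\eta-W_N^\eta\asymp\|f^\eta-f^\eta_N\|^2\asymp\min\Big\{1,\frac{\log(1/\eta)}N\Big\}
\]
uniformly for $0\le\eta\le\eta_0$ and $N\ge N_0$ (Theorem~\ref{thm:rates}). In particular, the rates of \cite{S23} are sharp at every large contrast.
\item Section~\ref{sec:iter} treats Algorithm~\ref{alg} itself for pores. The error grows logarithmically with the number of iterations, and the residual decays at most algebraically for exponentially many steps (Theorem~\ref{thm:iter}).
\end{enumerate}

\section{Approximation and propagation of smallness on the grid}\label{sec:grid}

We treat the two cases together. Put $\tA_l=\Lambda_l$ in the soft case and $\tA_l=\Lambda_l^{-1}$ in the stiff case. Let $\tA^\eta$ equal $\tA_0$ in $D_0$ and $\eta\tA_1$ in $D_1$, and let $\tA_N^\eta$ be its voxel image. In the soft case let $\U=\nS H^1_\#$ and $\U_N=\mathcal E_N$. In the stiff case let $\U$ and $\U_N$ consist of the mean-zero fields, respectively grid fields, that are orthogonal to $\nS H^1_\#$, respectively $\mathcal E_N$. The complement $\U_N^\perp$ is taken among grid fields. For $S\in\Sym$ define
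\[
\Lop(\xi)S=S\xi\quad\text{(soft case)},\qquad \Lop(\xi)S=[\xi]_\times S\,[\xi]_\times^{T}\quad\text{(stiff case)},
\]
where $[\xi]_\times a=\xi\times a$. These are the symbols of the equilibrium and compatibility conditions. Thus $f\in\U^\perp$ if and only if all its Fourier coefficients satisfy $\Lop(\xi)\widehat f[\xi]=0$, and
\begin{equation}\label{eq:gap}
f\in\U_N^\perp\quad\Longrightarrow\quad \Lop(\xi)\widehat f[\xi]=0\ \text{ for all }\xi\in\F_{N-}.
\end{equation}
Moreover, for linearly independent $p_1,p_2,p_3\in\R^3$,
\begin{equation}\label{eq:three}
\Lop(p_1)S=\Lop(p_2)S=\Lop(p_3)S=0\quad\Longrightarrow\quad S=0.
\end{equation}
This is clear in the soft case. In the stiff case the quadratic form $S$ vanishes on three distinct planes $p_j^\perp$, so it is divisible by three non-proportional linear forms.

We first record the classical energy principles; see \cite{VZM15} for their use on the grid.

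\begin{lemma}\label{lem:var}
For $0\le\eta\le1$ we have $f^\eta\in\U^\perp$, $W^\eta=\av{f^\eta}:E$, and
\begin{equation}\label{eq:var}
W^\eta=\inf_{g\in E+\U}\av{g:\tA^\eta:g}=\max_{f\in\U^\perp}\Big(2\av f:E-\av{f:(\tA^\eta)^{-1}:f}\Big),
\end{equation}
where for $\eta=0$ the maximum is over fields that vanish in $D_1$. For all $g\in E+\U$,
\begin{equation}\label{eq:pyth}
\|\tA^\eta:g-f^\eta\|_{L^2(D_0)}^2+\eta^{-1}\|\tA^\eta:g-f^\eta\|_{L^2(D_1)}^2\le C\big(\av{g:\tA^\eta:g}-W^\eta\big),
\end{equation}
where the second term is absent for $\eta=0$. In particular, $\|f^\eta\|\le C$ and $\|f^\eta\|_{L^2(D_1)}\le C\sqrt\eta$. The same statements hold for $W_N^\eta,f_N^\eta,\tA_N^\eta,\U_N$, with $D_l$ replaced by the union of the voxels of phase $l$.
\end{lemma}

\begin{proof}
For $\eta>0$, the first formula in \eqref{eq:var} is the definition in the soft case and the complementary energy principle in the stiff case. It extends to $\eta=0$ because infima commute. Let $g^\eta$ be the element of least energy in the closure of $E+\U$ for the energy seminorm. For $\eta=0$ it is defined on $D_0$ only. Then $f^\eta=\tA^\eta:g^\eta$, which for the moment we take as the definition of $f^0$.

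By the projection theorem, $f^\eta\in\U^\perp$, $W^\eta=\av{f^\eta}:E$, and
\[
\av{g:\tA^\eta:g}-W^\eta=\av{(g-g^\eta):\tA^\eta:(g-g^\eta)}.
\]
This gives \eqref{eq:pyth}, and $g=E$ gives the bounds on $f^\eta$. The second formula in \eqref{eq:var} follows from $g:\tA:g\ge2f:g-f:\tA^{-1}:f$, with equality of the extrema at $f=f^\eta$. Finally, \eqref{eq:pyth} with parameter $0$ and $g=g^\eta$ shows that $f^\eta\to f^0$ in $L^2$. The discrete proof is identical.
\end{proof}

Test fields will be transferred to the grid by a positive band-limited kernel of Jackson type.

\begin{definition}
For an integer $n\ge2$ let $k_n(s)=c_n\big(\frac{\sin(\pi s/2n)}{\pi s/2n}\big)^{2n}$, normalized by $\int_\R k_n=1$, and let $K_n(y)=k_n(y_1)k_n(y_2)k_n(y_3)$. For $h\in L^2(Y;\Sym)$ put
\[
(T_nh)[I]=\int_{\R^3}N^3K_n(N(x_I-y))\,h(y)\dd y .
\]
\end{definition}

\begin{proposition}\label{prop:T}
The operator $T_n$ preserves constants and means, maps $\U$ into $\U_N$, and maps $\U^\perp$ into $\U_N^\perp$. If $\tB_N\ge0$ is a grid field of tensors, then
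\[
\av{T_nh:\tB_N:T_nh}\le\big\langle h:\widetilde\tB:h\big\rangle,\qquad \widetilde\tB(y)=\sum_{I\in\Z^3}K_n(N(x_I-y))\,\tB_N[I].
\]
The weights in this sum add up to $1$. For $t\ge2n$, those with $N|x_I-y|\ge t$ add up to at most $Ce^{-n/2}(n/t)^3$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
The Fourier transform $\int k_n(s)e^{-2\pi i\xi s}\dd s$ is continuous and vanishes for $|\xi|\ge1/2$. So $T_n$ multiplies each Fourier coefficient by a scalar, which is $1$ at $\xi=0$ and $0$ outside $\F_{N-}$. This proves the first sentence. By Poisson summation the weights add up to $1$. The inequality is Jensen's inequality at each $I$, summed over one period.

On $|s|\le1/2$ we have $k_n/c_n\ge1-\pi^2/(48n)\ge1/2$, so $c_n\le2$. For $t'\ge n$, the sum of $k_n$ over the points $s$ of a translate of $\Z$ with $|s|\ge t'$ is therefore at most
\[
4\Big(\frac{2n}{\pi t'}\Big)^{2n}\Big(1+\frac{t'}{2n-1}\Big)\le8e^{-n/2}(n/t')^3 .
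\]
Apply this to each coordinate with $t'=t/2$.
\end{proof}

We turn to the effect that is responsible for the failure of the scheme.

\begin{definition}
For a unit vector $\nu$, let $Z(\nu)$ be the set of $p\in\Z^3$ such that the line $\R\nu$ meets the open cube $p+(-\frac12,\frac12)^3$. Call $\nu$ \emph{generic} if its components are nonzero and all ratios $\nu_l/\nu_m$ with $l\ne m$ are irrational.
\end{definition}

The set $Z(\nu)$ is symmetric and contains $0$. The line meets the faces of the cubes in a discrete set, so $\nu$ is a limit of vectors $p/|p|$ with $p\in Z(\nu)$. If $\nu$ is generic, the line crosses one face at a time and crosses faces of all three orientations. Each coordinate vector is then a difference of two elements of $Z(\nu)$, so $Z(\nu)$ spans $\R^3$.

For $n\ge1$ and a bounded function $f$ on $\Z^3$, put $\gamma_n(y)=e^{-|y|^2/2n}$, $\Theta_n=\sum_I\gamma_n(I)\ge1$, and
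\[
\G_nf[J]=\frac1{\Theta_n}\sum_I\gamma_n(I-J)f[I],\qquad
\M_nf[J]=\Big(\sum_I\frac{n^{-3}|f[I]|^2}{(1+|I-J|/n)^{6}}\Big)^{1/2}.
\]
The map $\M_n$ is sublinear. On grid fields, both $\G_n$ and $\M_n$ are bounded in $L^2$ and in $L^\infty$, uniformly in $n$ and $N$.

\begin{lemma}\label{lem:key}
Let $|\nu_*|=1$ and $p\in Z(\nu_*)$. There are $\alpha\in(0,1)$ and $C$, depending only on $\nu_*$ and $p$, with the following property. Let $N,n\ge1$, $f\in\U_N^\perp$ and $y_0\in\R^3$. Let $\nu$ be a unit vector with $|\nu-\nu_*|\le\alpha$, and let $B$ be the open ball with center $y_0-n\nu$ and radius $n$. Then for all $J\in\Z^3$ with $|J-y_0|\le\alpha n$,
\[
|\Lop(p)\,\G_nf[J]|\le Ce^{-\alpha n}\big(\M_nf[J]+e^n\M_n(1_Bf)[J]\big).
\]
\end{lemma}

\begin{remark}
By \eqref{eq:gap}, the distribution $\Lop(\partial)\sum_If[I]\delta_I$ has no spectrum in $(-\pi,\pi)^3$. If it is also small in $B$, then near $\partial B$ its smallness spreads in frequency along the normal direction. It reaches the aliased frequency $2\pi p$, where it expresses the smallness of $\Lop(p)f$. The complex-analytic step is the ``watermelon'' argument known from microlocal proofs of Holmgren's theorem \cite{Sj82}, in the form with a Gaussian transform and Hopf's lemma used in \cite{DKSU09}. The new point is its combination with aliasing.
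\end{remark}

\begin{proof}
We use only \eqref{eq:gap}, which is invariant under lattice translations, so we may take $J=0$. Then $|y_0|\le\alpha n$. Fix $q\in\{0,p,-p\}\subset Z(\nu_*)$. There are $b>0$ and a nondegenerate compact interval $\omega\subset\R$ such that
\[
2\pi q-s\nu\in[-\pi+3b,\pi-3b]^3\qquad\text{for all }s\in\omega\text{ and all }\nu\text{ near }\nu_*.
\]
Choose $R\ge1$ with $\omega\subset(-R,R)$. For $\zeta=s+i\tau\in\mathbb C$ define
\[
\phi_\zeta(y)=\gamma_n(y)\,e^{i(2\pi q-\zeta\nu)\cdot y},\qquad G_q(\zeta)=\sum_I\big[\Lop(\partial)\phi_\zeta\big](I)\,f[I].
\]
Here $\Lop(\partial)\phi$ is the linear map obtained by applying the entries of $\Lop(\partial)$ to the scalar function $\phi$. The function $G_q$ is entire. For $|s|\le R$ and $|\tau|\le1/4$,
\[
|\Lop(\partial)\phi_\zeta(y)|\le C(1+|y|/n)^2\exp\big(-|y|^2/2n+\tau\,\nu\cdot y\big).
\]
By the Cauchy--Schwarz inequality, every bounded $h$ satisfies
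\[
\sum_I(1+|I|/n)^2e^{-|I|^2/4n}|h[I]|\le Cn^3\M_nh[0].
\]
Put $H=C_*n^3\big(\M_nf[0]+e^n\M_n(1_Bf)[0]\big)$ with a large constant $C_*$. We may assume $H>0$.

\paragraph{Step 1} Since $\tau\,\nu\cdot y\le|y|^2/4n+n\tau^2$, we have
\begin{equation}\label{eq:G1}
|G_q(\zeta)|\le He^{n\tau^2}\qquad(|s|\le R,\ |\tau|\le1/4).
\end{equation}
If $y\notin B$, then $|y-y_0|^2+2n\,\nu\cdot(y-y_0)\ge0$, and hence
\[
-\nu\cdot y\le|y-y_0|^2/2n+|y_0|\le|y|^2/n+2\alpha n.
\]
For $-1/4\le\tau\le0$ this gives $\tau\,\nu\cdot y\le|y|^2/4n+\alpha n$ outside $B$. Inside $B$ we use $\tau\,\nu\cdot y\le|y|^2/4n+n$. Therefore
\begin{equation}\label{eq:G2}
|G_q(\zeta)|\le He^{\alpha n}\qquad(|s|\le R,\ -1/4\le\tau\le0).
\end{equation}

\paragraph{Step 2} Let $s\in\omega$ and $\theta_0=2\pi q-s\nu$. Then
\[
\phi_s(y)=(n/2\pi)^{3/2}\int_{\R^3}e^{-n|\theta-\theta_0|^2/2}e^{i\theta\cdot y}\dd\theta.
\]
Split $\phi_s=\phi'+\phi''$ by inserting a smooth cutoff that equals $1$ for $|\theta-\theta_0|\le b$ and $0$ for $|\theta-\theta_0|\ge2b$. The spectrum of $\phi'$ lies in $(-\pi,\pi)^3$. By Poisson summation, $\sum_I[\Lop(\partial)\phi'](I)e^{2\pi i\xi\cdot I/N}$ is thus a scalar multiple of $\Lop(\xi)$ for $\xi\in\F_{N-}$, and is zero for $\xi\in\F_N\setminus\F_{N-}$. By \eqref{eq:gap}, $\phi'$ contributes nothing to $G_q(s)$.

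Six integrations by parts give $|\Lop(\partial)\phi''(y)|\le Ce^{-\beta n}(1+|y|)^{-6}$ with $\beta=b^2/4$. Since $\sum_I(1+|I|)^{-6}|f[I]|\le Cn^{3/2}\M_nf[0]$, we obtain
\begin{equation}\label{eq:G3}
|G_q(s)|\le He^{-\beta n}\qquad(s\in\omega).
\end{equation}

\paragraph{Step 3} The function $V=n^{-1}\log(|G_q|/H)$ is subharmonic. Let $Q=(-R,R)\times(-1/4,0)$. Fix a harmonic function $h\not\equiv0$ in $Q$ whose boundary values are continuous, lie in $[0,1]$ and vanish off $\omega$. By \eqref{eq:G2}, \eqref{eq:G3} and the maximum principle, $V\le\alpha-\beta h$ in $\overline Q$. By Hopf's lemma, $h(\zeta)\ge c_1|\tau|$ for $|\zeta|\le1/8$ and $\tau\le0$.

Average $V$ over the circle $|\zeta|=r\le1/8$, using \eqref{eq:G1} on the upper half. This gives
\[
V(0)\le\frac{r^2}4+\frac\alpha2-\frac{\beta c_1r}{\pi}.
\]
The constants $\beta$ and $c_1$ do not depend on $\alpha$. Choosing first $r$ and then $\alpha$ small, we get $V(0)\le-2\alpha$, that is, $|G_q(0)|\le He^{-2\alpha n}$.

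\paragraph{Step 4} Since $e^{2\pi iq\cdot I}=1$,
\[
G_q(0)=\sum_I\big[\Lop(\partial+2\pi iq)\gamma_n\big](I)\,f[I].
\]
In the soft case $\Lop$ is linear, so $G_p(0)-G_0(0)=2\pi i\,\Theta_n\Lop(p)\G_nf[0]$. In the stiff case it is quadratic, so $G_p(0)+G_{-p}(0)-2G_0(0)=-8\pi^2\Theta_n\Lop(p)\G_nf[0]$. The claim follows from Step~3 and $n^3e^{-2\alpha n}\le Ce^{-\alpha n}$.
\end{proof}

We shall apply the lemma in the following way. Suppose that $D_1$ contains the ball $B(x_0-R\nu,R)$ and that $n+1\le RN$. Then it contains the ball of radius $(n+1)/N$ that is tangent to it at $x_0$ from inside. Every voxel whose center lies in the concentric ball of radius $n/N$ is contained in $D_1$. Hence, with $\chi_N$ the indicator of the voxels of phase $1$,
\begin{equation}\label{eq:ball}
1_B\le\chi_N\ \text{ on }\Z^3\qquad\text{for }\ y_0=Nx_0-(\tfrac12,\tfrac12,\tfrac12)-\nu .
\end{equation}

\section{Non-convergence at infinite contrast}\label{sec:non}

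Lemma~\ref{lem:key} implies that the discrete fields see an inclusion larger than the true one, by an amount that does not shrink with $N$.

\begin{proposition}\label{prop:weak}
Let $B(x_0-R\nu,R)\subset D_1$ with $|\nu|=1$, let $p\in Z(\nu)$, and let $\alpha$ be the constant of Lemma~\ref{lem:key} for $(\nu,p)$. Suppose that along a subsequence $\eta_N\le e^{-2RN}$ and $f_N^{\eta_N}\rightharpoonup f_\infty$ in $L^2$. Then $\Lop(p)f_\infty=0$ in $B(x_0,\alpha R/2)$.
\end{proposition}

\begin{proof}
Write $f_N=f_N^{\eta_N}$ and take $n=\lfloor RN\rfloor-1$. By Lemma~\ref{lem:var},
\[
|f_N|\le CN^{3/2},\qquad e^n|\chi_Nf_N|\le CN^{3/2}e^n\sqrt{\eta_N}\le CN^{3/2}.
\]
By Lemma~\ref{lem:key} and \eqref{eq:ball}, $\Lop(p)\G_nf_N\to0$ uniformly on $B(x_0,\alpha R/2)$. The operator $\G_n$ is a symmetric average on the scale $\sqrt n/N\to0$. Testing against smooth functions therefore shows that $\G_nf_N\rightharpoonup f_\infty$.
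\end{proof}

We also need two facts about the continuous problem. Let $W^{\eta,\delta}$ be the value of $W^\eta$ when $D_1$ is replaced by its $\delta$-neighborhood.

\begin{lemma}\label{lem:dense}
Under Assumptions A and B we have $W^0>0$. Moreover, $W^0$ is the supremum of $2\av f:E-\av{f:\tA_0^{-1}:f}$ over the fields $f\in\U^\perp$ that vanish in a neighborhood of $\overline{D_1}$.
\end{lemma}

\begin{proof}
\emph{Soft case.} Let $O\subset Y$ be an open Lipschitz set whose periodic extension is connected. If $u$ is periodic and $Fx+u$, with $F\in\Sym$, is a rigid motion on that extension, then $F=0$ and $u$ is constant. Korn's inequality and compactness thus give
\begin{equation}\label{eq:korn}
|F|+\|\nabla u\|_{L^2(O)}\le C(O)\,\|F+\nS u\|_{L^2(O)}.
\end{equation}
With $O=D_0$ this shows $W^0>0$.

By \eqref{eq:var}, the supremum equals $\lim_{\delta\downarrow0}W^{0,\delta}\le W^0$. Take almost minimizing displacements $u_\delta$ for $W^{0,\delta}$. Exhaust $D_0$ by sets $O\Subset D_0$ as above. This is possible because a connected $O$ has connected extension once it contains three fixed loops in $D_0$ that wind once around the three periods. By \eqref{eq:korn}, after subtracting constants, a subsequence of $u_\delta$ converges weakly in $H^1_{\mathrm{loc}}(D_0)$ to some $u$. The energy of $E+\nS u$ in $D_0$ is at most $\lim W^{0,\delta}$.

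On a Lipschitz domain, a distribution whose gradient is in $H^{-1}$ belongs to $L^2$ (Lions' lemma \cite{ACM15}). Second derivatives of $u$ are combinations of first derivatives of $\nS u\in L^2(D_0)$, so $u\in H^1(D_0)$. It extends to an element of $H^1_\#$, and therefore $W^0\le\lim W^{0,\delta}$.

\emph{Stiff case.} The elements of $\U^\perp$ are the fields $\nS w$ with $w-Fx\in H^1_\#$ for some $F\in\Sym$. The inclusions are bounded, have disjoint closures, and are finite in number modulo translations. Using cutoffs we can find, for any $F$, a smooth such $w$ that is rigid near every inclusion, with prescribed rigid motions on one representative of each translation class. Taking $F$ to be a small positive multiple of $E$ in \eqref{eq:var} shows $W^0>0$. Any $w$ with $\nS w=0$ in $D_1$ differs from one of these smooth fields by an element of $H^1_0(D_0)$, and that element can be approximated in $H^1$ by elements of $C_c^\infty(D_0)$.
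\end{proof}

\begin{theorem}\label{thm:threshold}
Let Assumptions A--C hold, and let $\eta_N\in[0,1]$ tend to $0$.
\begin{enumerate}
\item If $\log(1/\eta_N)=o(N)$, then $W_N^{\eta_N}\to W^0$ and $f_N^{\eta_N}\to f^0$ in $L^2$.
\item If $\eta_N\le e^{-tN}$ for some $t>0$ along a subsequence, then $\limsup W_N^{\eta_N}<W^0$ along it.
\end{enumerate}
In particular, for pores and for rigid inclusions, $\limsup_{N\to\infty}W_N^0<W^0$ for every load $E$.
\end{theorem}

\begin{proof}
We drop the superscript $\eta_N$.

\paragraph{Step 1} Given $\epsilon>0$, choose a trigonometric polynomial $g\in E+\U$ with $\av{g:\tA^0:g}\le W^0+\epsilon$. By \eqref{eq:pyth}, $\|\tA^0:g-f^0\|^2\le C\epsilon$. For large $N$ the samples $g_N'[I]=g(x_I)$ belong to $E+\U_N$, and they converge uniformly to $g$. Also $\tA_N\to\tA^0$ boundedly and almost everywhere. The discrete form of \eqref{eq:pyth} gives
\[
\|\tA_N:g_N'-f_N\|^2\le C\big(W^0+\epsilon+o(1)-W_N\big).
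\]
As $\epsilon$ is arbitrary,
\begin{equation}\label{eq:gapfield}
\|f_N-f^0\|^2\le C(W^0-W_N)+o(1).
\end{equation}
In particular $\limsup W_N\le W^0$.

\paragraph{Step 2} Suppose that $\log(1/\eta_N)=o(N)$. Let $f\in\U^\perp$ vanish within distance $\delta>0$ of $D_1$, and put $n=\lfloor\delta N/4\rfloor$. For large $N$, the centers of the voxels of phase $1$ have distance at least $2n/N$ from the support of $f$. Test the discrete maximum principle \eqref{eq:var} with $T_nf$. Proposition~\ref{prop:T} gives
\[
W_N\ge2\av f:E-\av{f:\tA_0^{-1}:f}-C\eta_N^{-1}e^{-n/2}\|f\|^2 .
\]
The last term tends to zero. By Lemma~\ref{lem:dense}, $\liminf W_N\ge W^0$. Together with \eqref{eq:gapfield} this proves the first statement.

\paragraph{Step 3} Suppose that the second statement fails. Along a further subsequence $W_N\to W^0$, so $f_N\to f^0$ by \eqref{eq:gapfield}. Let $\varrho(x)=\operatorname{dist}(x,D_0)$. For $x\in D_1$, let $x_0\in\Sigma$ be a point nearest to $x$, and put $\nu=(x_0-x)/\varrho(x)$. Then $B(x_0-R\nu,R)\subset D_1$ for $R=\min\{\varrho(x),t/2\}$. By Proposition~\ref{prop:weak}, for every $p\in Z(\nu)$ the field $\Lop(p)f^0$ vanishes near $x_0$, hence on a nonempty open subset of $D_0$.

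In $D_0$, the field $f^0$ is locally the stress or the strain of a solution of the elliptic system $\operatorname{div}(\Lambda_0:\nS w)=0$. It is therefore real analytic. As $D_0$ is connected, $\Lop(p)f^0=0$ throughout $D_0$. Letting $p/|p|\to\nu$ we find $\Lop(\nu)f^0=0$ in $D_0$.

The vectors $\nu$ obtained in this way span $\R^3$. Indeed, $\nabla\varrho=-\nu$ almost everywhere in $D_1$, and $\nabla\varrho=0$ almost everywhere outside it. If all $\nu$ were orthogonal to some $a\ne0$, then $\varrho$ would be constant along $a$, and $D_1=\{\varrho>0\}$ would be a cylinder. So $f^0=0$ by \eqref{eq:three}. This gives $W^0=0$, contradicting Lemma~\ref{lem:dense}.
\end{proof}

\begin{remark}
Cylinders must be excluded. For pores parallel to a coordinate axis, the stress under uniaxial tension along that axis is constant in the matrix, and the scheme reproduces it. We do not identify the limit of $W_N^0$ in general, nor prove that it exists. We can do so when the enlarged pores disconnect the solid.
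\end{remark}

\begin{theorem}\label{thm:truss}
Let $X\subset\R^3$ be a periodic graph with finitely many edges per cell. Suppose that the edges are straight segments, meet only at their endpoints, and are not parallel to a coordinate plane. There is $t>0$ with the following property. If Assumptions A--C hold, $D_1$ is void, and $D_0$ lies within distance $t$ of $X$, then $\tC^{\mathrm{eff}}$ is positive definite but $\tC_N^{\mathrm{eff}}\to0$.
\end{theorem}

The body-centered cubic truss is an example.

\begin{proof}
Positivity is Lemma~\ref{lem:dense}. Consider an edge with direction $a$ and midpoint $z$. All components of $a$ are nonzero, so $a^\perp$ is none of the countably many planes $\{\nu_l=s\nu_m\}$ with $s\in\mathbb Q$ and $l\neq m$. It therefore contains a generic unit vector $\nu$. Choose three independent vectors in $Z(\nu)$. Let $\alpha$ be the least constant of Lemma~\ref{lem:key} over all edges and all these vectors. Choose $R$ so that, for every edge, $B(z,4R)$ meets no other edge. Let $t\le\alpha R/8$.

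Let $f_\infty$ be a weak limit point of $f_N^0$. It belongs to $\U^\perp$ by \eqref{eq:gap}, and it vanishes in $D_1$. The ball $B(z-t\nu-R\nu,R)$ lies in $D_1$. By Proposition~\ref{prop:weak} and \eqref{eq:three}, $f_\infty=0$ in $B(z,\alpha R/4)$. Hence $f_\infty$ is supported within distance $t$ of
\[
X'=X\setminus\bigcup_zB(z,\alpha R/8).
\]
The components of $X'$ are compact stars around the vertices, and they are a positive distance apart. So for small $t$ there is a smooth periodic $v$ with $\nS v=E$ on the $t$-neighborhood of $X'$. Then $\av{f_\infty}:E=\av{f_\infty:\nS v}=0$. It follows that $W_N^0=\av{f_N^0}:E\to0$ for every $E$.
\end{proof}

\section{Sharp convergence rates}\label{sec:rates}

From now on Assumptions A--D hold. Let $\tA^{\eta,\delta}$, $g^{\eta,\delta}$ and $f^{\eta,\delta}$ be the objects of Lemma~\ref{lem:var} when $D_1$ is replaced by its $\delta$-neighborhood.

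We use two standard facts from elliptic regularity \cite[Chapter~4]{McL00}. First, for fixed $\eta>0$ the solution is smooth up to the interface from either side. Second, a solution of a homogeneous elasticity system with constant coefficients in a smooth domain is bounded in $H^4$ by its $H^1$ norm plus either the $H^{7/2}$ norm of its trace or the $H^{5/2}$ norm of its traction. Contrast-uniform bounds follow by a familiar perturbation argument.

\begin{lemma}\label{lem:reg}
There are $\eta_0,\delta_0>0$ such that, for $0<\eta\le\eta_0$ and $0\le\delta\le\delta_0$, the restriction of $g^{\eta,\delta}$ to each phase is bounded by $C$ in $H^3$, and hence in $C^1$. As $\eta\to0$, $f^\eta\to f^0$ uniformly on $\overline{D_0}$. The trace of $f^0|_{D_0}$ on $\Sigma$ is not identically zero.
\end{lemma}

\begin{proof}
The enlarged inclusions are images of $D_1$ under diffeomorphisms that tend smoothly to the identity. The constants below are thus uniform in small $\delta$, which we omit. Write the strain as $\varepsilon=F+\nS u$ with $u$ periodic.

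In the soft case, normalize $\int_{D_0}u=0$. Then $\|u\|_{H^1(D_0)}\le C$ by \eqref{eq:korn}. The traction on $\Sigma$ is that of $\eta\Lambda_1:\varepsilon|_{D_1}$. The traction problem in $D_0$ and the Dirichlet problem in $D_1$ give
\[
\|u\|_{H^4(D_0)}\le C\big(1+\eta\|u\|_{H^4(D_1)}\big),\qquad\|u\|_{H^4(D_1)}\le C\|u\|_{H^4(D_0)}.
\]
For small $\eta$ both norms are bounded.

In the stiff case, normalize $\av u=0$. Since $\|\varepsilon\|\le C$, we have $|F|+\|u\|_{H^1}\le C$. The traction problem in each inclusion bounds the stress by $\|g^\eta\|_{H^3(D_1)}\le C\|\varepsilon\|_{H^3(D_0)}$. Since $\varepsilon=\eta\tA_1:g^\eta$ in $D_1$, this and the Dirichlet problem in $D_0$ give
\[
\|u\|_{H^4(D_1)}\le C\big(1+\eta\|\varepsilon\|_{H^3(D_0)}\big),\qquad\|\varepsilon\|_{H^3(D_0)}\le C\big(1+\|u\|_{H^4(D_1)}\big).
\]
Again all these norms are bounded for small $\eta$. In both cases, uniform convergence follows from convergence in $L^2$ and the Arzel\`a--Ascoli theorem.

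Suppose that the trace of $f^0$ vanishes, so that $f^0\in H^1_\#$. In the stiff case, $\Lambda_0:f^0$ is then divergence-free on the whole torus. Thus $f^0$ is the strain of a homogeneous periodic body, and is constant. In the soft case, $g^0=E+\nS u$ in $D_0$ with $u\in H^4(D_0)$, and we extend $u$ to an element of $H^2_\#$. Since $\partial_mf^0$ is divergence-free,
\[
0=\av{\partial_mf^0:\nS\partial_mu}=\int_{D_0}\partial_mg^0:\Lambda_0:\partial_mg^0\qquad(m=1,2,3).
\]
In both cases $f^0$ is constant in $D_0$, hence zero. This contradicts $W^0>0$.
\end{proof}

\begin{theorem}\label{thm:rates}
Under Assumptions A--D there are $\eta_0,N_0,c,C>0$ such that for all $0\le\eta\le\eta_0$, $N\ge N_0$ and $|E|=1$,
\[
c\mu\le W^\eta-W_N^\eta\le C\mu,\qquad c\mu\le\|f^\eta-f^\eta_N\|^2\le C\mu,
\]
where $\mu=\mu(\eta,N)=\min\{1,N^{-1}\log(1/\eta)\}$.
\end{theorem}

\begin{proof}
By continuity we may assume $\eta>0$. We take $\eta_0\le e^{-1}$ so small that $\eta\tA_1\le\tA_0$. Let $\rho(x)=\operatorname{dist}(x,\Sigma)$. Note that $|\{\rho<s\}|\le Cs$.

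\paragraph{Step 1: a comparison field} Let $g_N'=T_2g^\eta\in E+\U_N$ and $f_N'=\tA_N^\eta:g_N'$. Apply Proposition~\ref{prop:T} with $\tB_N=\tA_N^\eta$. The tail bound gives $|\widetilde\tB-\tA^\eta|\le C(1+N\rho)^{-3}$. Since $g^\eta$ is bounded,
\[
\av{g_N':\tA_N^\eta:g_N'}\le W^\eta+C/N .
\]
The kernel $K_2$ has a finite first moment and mass $O(t^{-3})$ outside the ball of radius $t$. Since $g^\eta$ is Lipschitz in each phase, we have pointwise
\begin{equation}\label{eq:comp}
|f_N'|\le C,\qquad|\chi_Nf_N'|\le C\eta,\qquad|f_N'-f^\eta|\le C\big(N^{-1}+(1+N\rho)^{-3}\big).
\end{equation}
In particular $\|f_N'-f^\eta\|^2\le C/N$. For $e=f_N^\eta-f_N'$, the discrete form of \eqref{eq:pyth} gives
\begin{equation}\label{eq:e}
\|e\|^2+\eta^{-1}\|\chi_Ne\|^2\le C\big(W^\eta-W_N^\eta+C/N\big).
\end{equation}

\paragraph{Step 2: upper bounds} Put $n=\lceil2\log(1/\eta)\rceil$ and $\delta=3n/N$. If $\delta>\delta_0$, then $\mu\ge c$, and $W^\eta-W_N^\eta\le W^\eta\le C\mu$. Suppose that $\delta\le\delta_0$. Testing with the bounded field $g^{\eta,\delta}$ shows that $W^\eta\le W^{\eta,\delta}+C\delta$.

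Apply Proposition~\ref{prop:T} with $\tB_N=(\tA_N^\eta)^{-1}$. In the enlarged inclusion we use $\widetilde\tB\le(\eta\tA_1)^{-1}$. At a point outside it, the centers of the voxels of phase $1$ are at distance at least $\rho-1/N\ge2\rho/3\ge2n/N$. At such a point,
\[
\widetilde\tB\le\tA_0^{-1}+C\eta^{-1}e^{-n/2}(\delta/\rho)^3\le\tA_0^{-1}+C(\delta/\rho)^3.
\]
The integral of $(\delta/\rho)^3$ over $\{\rho\ge\delta\}$ is at most $C\delta$. Testing the discrete maximum principle with $T_nf^{\eta,\delta}$ therefore yields
\[
W_N^\eta\ge2\av{f^{\eta,\delta}}:E-\av{f^{\eta,\delta}:(\tA^{\eta,\delta})^{-1}:f^{\eta,\delta}}-C\delta=W^{\eta,\delta}-C\delta\ge W^\eta-C\delta .
\]
So $W^\eta-W_N^\eta\le C\mu$ in all cases. As $\mu\ge1/N$, \eqref{eq:e} now gives
\begin{equation}\label{eq:e2}
\|e\|^2+\eta^{-1}\|\chi_Ne\|^2\le C\mu ,
\end{equation}
and hence $\|f^\eta-f_N^\eta\|^2\le C\mu$.

\paragraph{Step 3: choice of a boundary patch} Let $\nu(x)$ be the unit normal of $\Sigma$ pointing into $D_0$. By Assumption D, the map $\nu$ is a local diffeomorphism on a dense open set. So the points with generic normal are dense in $\Sigma$. By Lemma~\ref{lem:reg} and \eqref{eq:three}, for each $E$ there are $x_*\in\Sigma$ and $p\in Z(\nu(x_*))$ with $\Lop(p)f^0(x_*)\ne0$. Since $f^0$ is linear in $E$, finitely many pairs $(x_*,p)$ serve for the whole sphere $|E|=1$. Let $\alpha$ be the least of their constants in Lemma~\ref{lem:key}.

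By Lemma~\ref{lem:reg}, after decreasing $\eta_0$ there are $c_0,r_0\in(0,1)$ such that, for every $E$ and every $\eta\le\eta_0$, one of these pairs satisfies
\begin{equation}\label{eq:patch}
|\Lop(p)f^\eta|\ge c_0\quad\text{in }D_0\cap B(x_*,2r_0).
\end{equation}
We take $r_0$ so small that $|\nu-\nu(x_*)|\le\alpha$ on $\Sigma_*=\Sigma\cap B(x_*,r_0)$, and that $\Sigma$ has a tubular neighborhood of radius $2r_0$.

\paragraph{Step 4: lower bounds} Now put
\[
n=\big\lfloor\tfrac12\min\{\log(1/\eta),\,r_0N\}\big\rfloor .
\]
Then $e^{2n}\eta\le1$ and $c\mu\le n/N\le\mu$. We can make $n$ as large as we wish by the choice of $\eta_0$ and $N_0$. Let $\mathcal S$ be the set of indices $J$, modulo $N$, such that
\[
x_J=x_0+s\,\nu(x_0)\qquad\text{with } x_0\in\Sigma_*\ \text{ and }\ \alpha n/4\le Ns\le\alpha n/2 .
\]
For large $n$ this layer is many voxels thick, so $\#\mathcal S\ge cnN^2$.

Let $J\in\mathcal S$. In the average $\G_nf_N'[J]$, the indices with $|I-J|\ge\alpha n/8$ have total weight at most $Ce^{-cn}$. The other centers $x_I$ lie in $D_0$ and satisfy $N\rho(x_I)\ge\alpha n/8$. By \eqref{eq:comp} and the Lipschitz bound on $f^\eta$,
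\[
|\G_nf_N'[J]-f^\eta(x_J)|\le C\big(\sqrt n/N+n^{-3}\big)\le Cn^{-1/2}.
\]
Apply Lemma~\ref{lem:key} to $f_N^\eta=f_N'+e$, with the ball \eqref{eq:ball} at $x_0$. This is allowed because $n+1\le r_0N$ and $|J-y_0|\le\alpha n/2+1\le\alpha n$. With \eqref{eq:patch} and \eqref{eq:comp} we obtain
\[
c_0\le Cn^{-1/2}+C|\G_ne[J]|+Ce^{-\alpha n}\big(1+e^n\eta+\M_ne[J]+e^n\M_n(\chi_Ne)[J]\big).
\]
For large $n$, the terms that do not involve $e$ add up to at most $c_0/2$. Square the remaining inequality, sum over $\mathcal S$ and divide by $N^3$. By \eqref{eq:e2},
\[
c\mu\le C\|e\|^2+Ce^{-2\alpha n}e^{2n}\|\chi_Ne\|^2\le C\|e\|^2+Ce^{-2\alpha n}\mu .
\]
So $\|e\|^2\ge c\mu$ for large $n$. Finally, $1/N\le\mu/n$ is negligible compared with $\mu$. Both lower bounds now follow from \eqref{eq:e} and $\|f_N'-f^\eta\|^2\le C/N$.
\end{proof}

\begin{remark}
The scheme thus makes soft inclusions too soft and stiff inclusions too stiff. If pores are modeled by a weak filler, the choice $\eta=1/N$ gives an error of order $N^{-1}\log N$ with respect to $W^0$; see the bound on $W^s-W^0$ below. The curvature condition was used only for the lower bounds.
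\end{remark}

\section{Convergence of the iteration for porous materials}\label{sec:iter}

We finally run Algorithm~\ref{alg}, in exact arithmetic, in the soft case with $\eta=0$. Fix a reference tensor with $\Lambda_0<2\Cref$. Give $\mathcal E_N$ the inner product $(e,e')=\av{e:\Cref:e'}$ and the corresponding norm $\|\cdot\|_*$. The operator $\mathcal Be=\Gamma_N(\tC_N:e)$ is self-adjoint on $\mathcal E_N$. Its spectrum lies in $[0,\lambda_*]$ for some $\lambda_*<2$ independent of $N$. The computed stiffness and the residual at step $k$ are
\[
w_k=E:\av{\tC_N:\varepsilon^k},\qquad r_k=\varepsilon^k-\varepsilon^{k+1}.
\]
The proof below rests on the comparison of Landweber iteration with Tikhonov regularization, which is standard in inverse problems \cite{EHN96}.

\begin{theorem}\label{thm:iter}
Under Assumptions A--D there are $N_0,c,C,\gamma>0$ such that the following hold for $N\ge N_0$ and $|E|=1$.
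\begin{enumerate}
\item For all $k\ge N$,
\[
c\min\Big\{1,\frac{\log k}N\Big\}\le W^0-w_k\le C\min\Big\{1,\frac{\log k}N\Big\}.
\]
\item For $N\le k\le e^{cN}$ we have $\|r_k\|_*\ge k^{-\gamma}$, and $\mathcal B$ has an eigenvalue in $[k^{-\gamma},k^{-1}]$. In particular, its least nonzero eigenvalue is exponentially small in $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b=\Gamma_N(\tC_N:E)$ and
\[
\mathcal J(e)=\av{(E+e):\tC_N:(E+e)}=\mathcal J(0)+2(b,e)+(\mathcal Be,e).
\]
Since $\mathcal J\ge0$, the vector $b$ is orthogonal to $\ker\mathcal B$. Let $b_\lambda$ be its components in the eigenspaces of $\mathcal B$, and put $\mathfrak m=\sum_{\lambda>0}\lambda^{-1}\|b_\lambda\|_*^2\,\delta_\lambda$. The mass of $\mathfrak m$ is $\mathcal J(0)-W_N^0\le C$. The iteration gives $\varepsilon^k=E-\sum_\lambda\lambda^{-1}(1-(1-\lambda)^k)b_\lambda$, so
\[
w_k=W_N^0+\int(1-\lambda)^k\dd\mathfrak m,\qquad\|r_k\|_*^2=\int\lambda(1-\lambda)^{2k}\dd\mathfrak m .
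\]
For $0<s\le1$ define
\[
\Phi(s)=\min_{e\in\mathcal E_N}\big(\mathcal J(e)+s\|e\|_*^2\big)=W_N^0+\int\frac s{s+\lambda}\dd\mathfrak m .
\]

The tensor $\Lambda_1$ plays no role at $\eta=0$, so we may take $\Lambda_1=\Cref$. The number $\Phi(s)+s\,E:\Cref:E$ is the least discrete energy for the tensor $\tC_N+s\Cref$. That tensor lies between $\tA_N^s$ and $(1+Cs)\tA_N^s$, so $|\Phi(s)-W_N^s|\le Cs$. Testing $W^s$ with the uniformly bounded fields $g^\eta$ and letting $\eta\to0$ gives $0\le W^s-W^0\le Cs$. By Theorem~\ref{thm:rates}, for $s\le\eta_0$,
\begin{equation}\label{eq:Phi}
c\,\mu(s,N)-Cs\le W^0-\Phi(s)\le C\mu(s,N)+Cs .
\end{equation}

For $0\le\lambda\le\lambda_*$ we have
\[
\frac{k^{-3}}{k^{-3}+\lambda}-\frac Ck\le(1-\lambda)^k\le\frac{k^{-1}}{k^{-1}+\lambda}+\frac Ck .
\]
For $\lambda>1$ this holds because $|1-\lambda|^k\le C/k$. For $\lambda\le1$, the right inequality follows from $e^{-k\lambda}\le(1+k\lambda)^{-1}$, and the left one from treating $\lambda\le k^{-2}$ and $\lambda>k^{-2}$ separately. Hence
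\[
\Phi(k^{-3})-C/k\le w_k\le\Phi(k^{-1})+C/k .
\]
For $k\ge N\ge N_0$, the term $1/k$ is negligible compared with $\min\{1,N^{-1}\log k\}$. So \eqref{eq:Phi} proves the first statement.

For the second, let $s=k^{-2}$. By \eqref{eq:Phi} there is a fixed integer $j\ge2$ such that, whenever $k\ge N$ and $2j\log k\le N$,
\[
\int\Big(\frac s{s+\lambda}-\frac{s^j}{s^j+\lambda}\Big)\dd\mathfrak m=\Phi(s)-\Phi(s^j)\ge\frac{\log k}N .
\]
The integrand is at most $1$ everywhere, and at most $1/k$ outside $[k^{-2j-1},k^{-1}]$. Therefore
\[
\mathfrak m\big([k^{-2j-1},k^{-1}]\big)\ge\frac{\log k}N-\frac Ck\ge\frac1k .
\]
This interval thus contains an eigenvalue, and $\|r_k\|_*^2\ge k^{-2j-2}(1-1/k)^{2k}\ge k^{-2j-3}$. Take $\gamma=2j+1$.
\end{proof}

\begin{remark}
Stopped after a number of steps between $N$ and a fixed power of $N$, the iteration is accurate to order $N^{-1}\log N$. Run to convergence, it has an error of order one. This agrees with the loss of accuracy observed in \cite{MSM18}, and it explains why the scheme can give useful results for porous materials although its discretization is inconsistent. The second statement shows that the linear convergence of the undiscretized iteration \cite{S20} is lost on the grid.
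\end{remark}

\begin{thebibliography}{99}

\bibitem{MS98} H.~Moulinec and P.~Suquet. A numerical method for computing the overall response of nonlinear composites with complex microstructure. \emph{Comput. Methods Appl. Mech. Engrg.} 157 (1998), 69--94.

\bibitem{S21} M.~Schneider. A review of nonlinear FFT-based computational homogenization methods. \emph{Acta Mech.} 232 (2021), 2051--2100.

\bibitem{VZM14} J.~Vond\v{r}ejc, J.~Zeman and I.~Marek. An FFT-based Galerkin method for homogenization of periodic media. \emph{Comput. Math. Appl.} 68 (2014), 156--173.

\bibitem{YC} C.~Ye and E.~T.~Chung. Numerical analysis of several FFT-based schemes for computational homogenization. arXiv:2201.01916 (2022).

\bibitem{S15} M.~Schneider. Convergence of FFT-based homogenization for strongly heterogeneous media. \emph{Math. Methods Appl. Sci.} 38 (2015), 2761--2778.

\bibitem{S23} M.~Schneider. On the effectiveness of the Moulinec--Suquet discretization for composite materials. \emph{Int. J. Numer. Methods Eng.} 124 (2023), doi:10.1002/nme.7244.

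\bibitem{W15} F.~Willot. Fourier-based schemes for computing the mechanical response of composites with accurate local fields. \emph{C. R. M\'ecanique} 343 (2015), 232--245.

\bibitem{SOK16} M.~Schneider, F.~Ospald and M.~Kabel. Computational homogenization of elasticity on a staggered grid. \emph{Int. J. Numer. Methods Eng.} 105 (2016), 693--720.

\bibitem{MSM18} H.~Moulinec, P.~Suquet and G.~W.~Milton. Convergence of iterative methods based on Neumann series for composite materials: theory and practice. \emph{Int. J. Numer. Methods Eng.} 114 (2018), 1103--1130.

\bibitem{S20} M.~Schneider. Lippmann--Schwinger solvers for the computational homogenization of materials with pores. \emph{Int. J. Numer. Methods Eng.} 121 (2020), doi:10.1002/nme.6508.

\bibitem{VZM15} J.~Vond\v{r}ejc, J.~Zeman and I.~Marek. Guaranteed upper--lower bounds on homogenized properties by FFT-based Galerkin method. \emph{Comput. Methods Appl. Mech. Engrg.} 297 (2015), 258--291.

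\bibitem{Sj82} J.~Sj\"ostrand. \emph{Singularit\'es analytiques microlocales}. Ast\'erisque 95 (1982).

\bibitem{DKSU09} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand and G.~Uhlmann. On the linearized local Calder\'on problem. \emph{Math. Res. Lett.} 16 (2009), 955--970.

\bibitem{ACM15} C.~Amrouche, P.~G.~Ciarlet and C.~Mardare. On a lemma of Jacques-Louis Lions and its relation to other fundamental results. \emph{J. Math. Pures Appl.} 104 (2015), 207--226.

\bibitem{McL00} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{EHN96} H.~W.~Engl, M.~Hanke and A.~Neubauer. \emph{Regularization of Inverse Problems}. Kluwer, 1996.

\end{thebibliography}

\end{document}
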